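\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Elementary comparison on Riemannian manifolds]{An elementary proof of the comparison principle for viscosity solutions on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the comparison theorem of Azagra, Ferrera and Sanz for viscosity solutions of $F(x,u,du,d^2u)=0$ on a Riemannian manifold, under its original hypotheses. Earlier proofs rest, through the Crandall--Ishii lemma, on Alexandrov's theorem and Jensen's lemma. We replace both by one observation: a limiting Hessian which maximizes a certain determinant is block diagonal. No measure theory is used. The versions for nonnegative sectional curvature and for uniformly continuous $F$ follow as well.
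\end{abstract}

\maketitle

\section{Introduction}

The uniqueness theory for viscosity solutions of general second order equations began with Jensen \cite{Jensen}. It was developed in \cite{JLS, Ishii, Crandall}, among other works, and took its present form in the maximum principle for semicontinuous functions of Crandall and Ishii \cite{CI}, also called the theorem on sums. The standard account is \cite{CIL}.

Azagra, Ferrera and Sanz \cite{AFS} carried this theory to Riemannian manifolds. Their main result, \cite[Theorem 4.2]{AFS}, is a comparison principle for the Dirichlet problem for
$$
F(x,u,du,d^2u)=0.
$$
They prove it by transferring the theorem on sums to the manifold, and they make its hypotheses explicit by studying the Hessian of the squared distance with Jacobi fields. Peng and Zhou \cite{PZ} sharpened the Hessian estimates and shortened the transfer. Evolution equations are treated in \cite{AJM, Zhu}, and a different framework is developed in \cite{HL1}.

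The depth of the comparison theorem lies in the theorem on sums. Its proof uses two results of measure theory. One is Alexandrov's theorem, that a convex function is twice differentiable almost everywhere. The other is Jensen's lemma, that the maximum points of small linear perturbations of a semiconvex function, near a strict maximum, fill a set of positive measure. The later treatments known to us, such as \cite{HL2, PR}, keep both ingredients, sometimes with Jensen's lemma in the equivalent form due to Slodkowski. They have been avoided for special equations, for instance for the infinity Laplacian in \cite{AS}.

In this note we prove \cite[Theorem 4.2]{AFS} in full generality without either of them, and without quoting any result on viscosity solutions. We use only compactness, Taylor's formula, the continuity of convex functions and elementary Riemannian geometry.

\medskip

Here is the idea. Points of twice differentiability are needed in the usual proof for a single reason: at such a point, the Hessian of $g_1(z_1)+g_2(z_2)$ is block diagonal. We obtain a block diagonal form from an extremal problem instead. Among the limiting Hessians $X$ of upper test functions which lie below a given form $C$, we choose one that maximizes $\det(C-X)$. Because the variables are separated, the block diagonal part of $X$ also gives an upper test function. If the two forms were different, there would be room to bend the first test function by a strictly subharmonic barrier, and this would increase the determinant.

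This argument is Lemma \ref{split}, and it is the new part of the paper; we have not found it in the literature. The barrier is the classical one from Hopf's maximum principle \cite{Hopf}. The extremal choice recalls John's ellipsoid \cite{John}, and also Preiss's method of finding points of differentiability by nearly maximizing a derivative \cite{Preiss}. The remaining steps, sup-convolution and doubling of variables, come from \cite{CI, CIL, AFS}, and we include their proofs.

Section 2 contains the lemma and the theorem on sums. Section 3 records two formulas for the distance function, of which the main theorem needs only the first. In Section 4 we prove the main theorem and its two geometric variants, and in Section 5 we remove the boundary. The existence results of \cite{AFS} take comparison as an input to Perron's method, and we do not revisit them.

\medskip

We fix some notation. Throughout, $M$ is a connected, complete, finite-dimensional Riemannian manifold, with distance $d$ and injectivity radius $i_M(x)$ at $x$. We identify covectors with vectors, and symmetric bilinear forms with self-adjoint operators. We write $A[h]=\langle Ah,h\rangle$, and $\|A\|$ is the operator norm. The Hessian $d^2\theta(x)$ of a $C^2$ function is given by $d^2\theta(x)[a]=\frac{d^2}{dt^2}\theta(\exp_x ta)|_{t=0}$. If $d(x,y)<\min\{i_M(x),i_M(y)\}$, we call $x$ and $y$ \emph{close}, and $L_{xy}$ denotes parallel transport, of vectors or of forms, along the minimizing geodesic from $x$ to $y$.

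The function $F$ is real valued and defined on the bundle $\mathcal X$ of quadruples $(x,r,\zeta,P)$, where $x\in M$, $r\in\R$, $\zeta\in TM_x$ and $P$ is a symmetric form on $TM_x$. It is \emph{proper} if it is nondecreasing in $r$ and nonincreasing in $P$. An upper semicontinuous real function $u$ is a \emph{subsolution} of $F=0$ if $F(x,u(x),d\theta(x),d^2\theta(x))\le0$ whenever $\theta$ is $C^2$ near $x$ and $u-\theta$ has a local maximum at $x$. \emph{Supersolutions} are lower semicontinuous, and are defined with local minima and the opposite inequality. A \emph{viscosity solution} is both.

\section{Limiting Hessians of a sum of two functions}

In this section $E=E_1\times E_2$ is a product of Euclidean spaces, and $N=\dim E$. For a symmetric form $X$ on $E$, we let $X^0$ be its block diagonal part, so that $X^0[h]=X[(h_1,0)]+X[(0,h_2)]$.

\begin{defn}\label{defS}
Let $f$ be a real function defined near the origin of a Euclidean space. We denote by $\cS(f)$ the set of symmetric forms $X$ for which there are sequences $z_j\to0$, $p_j\to0$, $X_j\to X$ such that $f(z_j)\to f(0)$ and, for each $j$,
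\begin{equation}\label{touch}
f(z_j+h)\le f(z_j)+\langle p_j,h\rangle+\tfrac12X_j[h]\quad\text{for all $h$ near $0$.}
\end{equation}
\end{defn}

In the language of \cite{CIL}, this says that $(0,X)\in\overline J^{2,+}f(0)$. A diagonal argument shows that $\cS(f)$ is closed. Allowing an error $o(|h|^2)$ in \eqref{touch} does not change $\cS(f)$, since we may replace $X_j$ by $X_j+I/j$.

\begin{lem}\label{split}
Let $g:E\to\R$ have the form $g(z)=g_1(z_1)+g_2(z_2)$, and assume that $g+\frac\lambda2|\cdot|^2$ is convex. Then for every $C\in\cS(g)$ there is a block diagonal $B\in\cS(g)$ with $-\lambda I\le B\le C$.
\end{lem}

\begin{proof}
By convexity, $g$ is continuous and $g(z+h)+g(z-h)-2g(z)\ge-\lambda|h|^2$. Adding \eqref{touch} for $h$ and $-h$, we see that $X\ge-\lambda I$ for all $X\in\cS(g)$. So for $\tau>0$ the set $\{X\in\cS(g):X\le C+\tau I\}$ is compact. Choose $X$ in it so that
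$$
H=C+\tau I-X
$$
has the largest possible determinant. Since $C$ is a competitor, $H$ is positive definite. We claim that $X=X^0$. The lemma then follows by letting $\tau\to0$ along a subsequence.

Suppose that $X\ne X^0$, and put $|h|_H=H[h]^{1/2}$. As $X-X^0$ has trace zero, there is $e$ with $|e|_H=1$ and $X[e]>X^0[e]$. Choose $\rho\in(0,1)$ such that $X[h]>X^0[h]$ whenever $|h-e|_H=\rho$, and define
$$
D=\{h:\rho\le|h-e|_H\le2\},\qquad \beta(h)=|h-e|_H^{-N}-1,\qquad \psi(h)=\tfrac12X[h]-\delta\beta(h).
$$
The origin is interior to $D$, and $\psi(0)=0$. We fix $\delta>0$ so small that
\begin{enumerate}
\item[(a)] $\psi(h)>\frac12\min\{X[h],X^0[h]\}$ for all $h\in\partial D$;
\item[(b)] for all $h\in D$, the form $C+\tau I-d^2\psi(h)=H+\delta\,d^2\beta(h)$ is positive definite and its determinant exceeds $\det H$.
\end{enumerate}
Indeed, (a) holds on the outer boundary because $\beta<0$ there, and on the inner boundary, for small $\delta$, by the choice of $\rho$. For (b), we compute in $H$-orthonormal coordinates. In them $\Delta\beta=2N|h-e|_H^{-N-2}>0$, and uniformly on $D$,
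$$
\det(H+\delta\,d^2\beta)/\det H=1+\delta\,\Delta\beta+O(\delta^2).
$$

Now take $z_j,p_j,X_j$ as in Definition \ref{defS} for $X\in\cS(g)$, and set
$$
G_j(h)=r_j^{-2}\big(g(z_j+r_jh)-g(z_j)-r_j\langle p_j,h\rangle\big).
$$
Here $r_j\in(0,1/j)$ is so small that $G_j(h)\le\frac12X_j[h]$ on a fixed Euclidean ball centered at $0$ and containing $D$. The variables are separated, so on the same ball
$$
G_j(h)=G_j(h_1,0)+G_j(0,h_2)\le\tfrac12X_j^0[h].
$$
By (a), for large $j$ the function $G_j-\psi$ is negative on $\partial D$. It vanishes at $0$, so it attains its maximum over $D$ at an interior point $k_j$. Undoing the scaling, we find that $g$ satisfies \eqref{touch}, up to an error $o(|h|^2)$, with $z_j,p_j,X_j$ replaced by
$$
z_j+r_jk_j,\qquad p_j+r_j\nabla\psi(k_j),\qquad d^2\psi(k_j).
$$
The first two sequences tend to $0$. Hence $d^2\psi(k)\in\cS(g)$ for any limit point $k\in D$ of $(k_j)$. By (b), this contradicts the choice of $X$.
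\end{proof}

The theorem on sums follows by sup-convolution, as in the appendix of \cite{CIL}.

\begin{thm}[Crandall--Ishii]\label{sums}
For $i=1,2$, let $f_i$ be an upper semicontinuous real function near $0\in E_i$, with $f_i(0)=0$. Assume that
$$
f(z):=f_1(z_1)+f_2(z_2)\le\tfrac12A[z]+o(|z|^2)
$$
for some symmetric form $A$. Then for each $\varepsilon>0$ there are $B_i\in\cS(f_i)$ such that
\begin{equation}\label{matrix}
-\Big(\frac1\varepsilon+\|A\|\Big)I\le\begin{pmatrix}B_1&0\\0&B_2\end{pmatrix}\le A+\varepsilon A^2.
\end{equation}
\end{thm}

\begin{proof}
Put $\lambda=1/\varepsilon+\|A\|$ and fix $\mu\in(\|A\|,\lambda)$. Let $U$ be a product of two closed balls about the origins, so small that $f\le\frac\mu2|\cdot|^2$ on $U$. Define
$$
g(z)=\max_{\xi\in U}\Big(f(\xi)-\frac\lambda2|\xi-z|^2\Big),\qquad z\in E.
$$
The variables in $g$ are separated, and $g+\frac\lambda2|\cdot|^2$ is convex, being a maximum of affine functions. Let $\xi=\xi(z)$ be a maximizer. Comparing it with the competitor $0$ gives
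$$
\frac\lambda2|\xi|^2-\lambda\langle\xi,z\rangle\le f(\xi)\le\frac\mu2|\xi|^2 .
$$
Thus $|\xi|\le2\lambda|z|/(\lambda-\mu)$. In particular $g(0)=0$, and $\xi\to0$, $f(\xi)\to0$ as $z\to0$. Moreover,
$$
A[\xi]=A[z]+2\langle Az,\xi-z\rangle+A[\xi-z]\le(A+\varepsilon A^2)[z]+\lambda|\xi-z|^2,
$$
so $g(z)\le\frac12(A+\varepsilon A^2)[z]+o(|z|^2)$. Therefore $A+\varepsilon A^2\in\cS(g)$, and Lemma \ref{split} provides a block diagonal $B\in\cS(g)$ whose blocks $B_1,B_2$ satisfy \eqref{matrix}.

For small $z$ and $h$ we may use $\xi(z)+h$ as a competitor for $g(z+h)$, and we get
$$
f(\xi(z)+h)-f(\xi(z))\le g(z+h)-g(z).
$$
So \eqref{touch} for $g$ at $z_j$ implies \eqref{touch} for $f$ at $\xi(z_j)$, for large $j$, with the same $p_j$ and $X_j$. The two summands of $f(\xi(z_j))$ have nonpositive upper limits and their sum tends to $0$, so each tends to $0$. Restricting $h$ to $E_i$ now gives $B_i\in\cS(f_i)$.
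\end{proof}

\section{The derivatives of the squared distance}

Let $\varphi_\alpha(x,y)=\frac\alpha2d(x,y)^2$, where $\alpha>0$. Suppose that $x$ and $y$ are close, and let $\sigma:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$. Then $\varphi_\alpha$ is smooth near $(x,y)$, and its gradient is $(-\alpha\sigma'(0),\alpha\sigma'(1))$ by the first variation formula \cite[Chapter 9]{dC}. In other words,
\begin{equation}\label{grad}
d\varphi_\alpha(x,y)=(\zeta,-L_{xy}\zeta),\quad\text{where }\ \zeta=-\alpha\exp_x^{-1}(y),\quad L_{xy}\zeta=\alpha\exp_y^{-1}(x).
\end{equation}
We write $A_\alpha=d^2\varphi_\alpha(x,y)$.

The next estimate is used only in Corollary \ref{geom}. It is a variant of \cite[Proposition 3.3]{AFS}, and a sharp version is in \cite[Section 3]{PZ}. Using the energy of a comparison curve as an upper barrier, a standard device (see for instance \cite{JL}), makes Jacobi fields unnecessary.

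\begin{prop}\label{hess}
If the sectional curvature along $\sigma$ is at least $-K_0$, with $K_0\ge0$, then for all $a\in TM_x$ and $b\in TM_y$,
$$
A_\alpha[(a,b)]\le\alpha|L_{xy}a-b|^2+\tfrac12K_0\,\alpha\,d(x,y)^2\,\big(|a|^2+|b|^2\big).
$$
\end{prop}

\begin{proof}
Extend $a$ and $b$ to parallel fields along $\sigma$. Put $Z(t)=(1-t)a+tb$ and $c_s(t)=\exp_{\sigma(t)}(sZ(t))$. Then
$$
\tfrac12d(\exp_xsa,\exp_ysb)^2\le\mathcal E(s):=\tfrac12\int_0^1|c_s'(t)|^2\,dt,
$$
with equality at $s=0$. Hence $A_\alpha[(a,b)]\le\alpha\,\mathcal E''(0)$. The curves $s\mapsto c_s(t)$ are geodesics, so the second variation formula \cite[Chapter 9]{dC} has no boundary terms. With the sign convention of \cite{dC}, it gives
$$
\mathcal E''(0)=\int_0^1\big(|Z'|^2-\langle R(\sigma',Z)\sigma',Z\rangle\big)\,dt\le|L_{xy}a-b|^2+K_0\,d(x,y)^2\int_0^1|Z|^2\,dt.
$$
Finally, $|Z(t)|^2\le(1-t)|a|^2+t|b|^2$.
\end{proof}

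\section{Comparison on bounded domains}

We first check that the forms produced in Section 2 can be inserted into the equation.

\begin{lem}\label{chart}
Let $F$ be continuous, let $u$ be a subsolution near $x$, and let $v$ be a supersolution near $y$. Given $\zeta\in TM_x$ and $\eta\in TM_y$, put
$$
f_1(a)=u(\exp_xa)-u(x)-\langle\zeta,a\rangle,\qquad f_2(b)=v(y)-v(\exp_yb)+\langle\eta,b\rangle.
$$
If $P\in\cS(f_1)$ and $-Q\in\cS(f_2)$, then $F(x,u(x),\zeta,P)\le0\le F(y,v(y),\eta,Q)$.
\end{lem}

\begin{proof}
Take $z_j,p_j,X_j$ as in Definition \ref{defS} for $P$, and define functions near $x$ by
$$
\theta_j(\exp_xa)=\langle\zeta+p_j,a\rangle+\tfrac12X_j[a-z_j],\qquad\theta(\exp_xa)=\langle\zeta,a\rangle+\tfrac12P[a].
$$
By \eqref{touch}, $u-\theta_j$ has a local maximum at $x_j=\exp_xz_j$, so
$$
F(x_j,u(x_j),d\theta_j(x_j),d^2\theta_j(x_j))\le0.
$$
Now $x_j\to x$, $u(x_j)\to u(x)$, and $\theta_j\to\theta$ in $C^2$ near $x$. Differentiating along the geodesics through $x$ gives $d\theta(x)=\zeta$ and $d^2\theta(x)=P$. The first inequality follows by continuity of $F$, and the second is symmetric.
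\end{proof}

The following is \cite[Theorem 4.2]{AFS}.

\begin{thm}\label{main}
Let $\Omega\subset M$ be bounded and open. Let $F:\mathcal X\to\R$ be continuous and proper, and assume the following.
\begin{enumerate}
\item For some $\gamma>0$, we have $F(x,r,\zeta,P)-F(x,s,\zeta,P)\ge\gamma(r-s)$ whenever $r\ge s$.
\item There is $\omega:[0,\infty]\to[0,\infty]$, with $\omega(0+)=0$, such that
$$
F(y,r,\alpha\exp_y^{-1}(x),Q)-F(x,r,-\alpha\exp_x^{-1}(y),P)\le\omega\big(\alpha d(x,y)^2+d(x,y)\big)
$$
whenever $x,y\in\Omega$ are close, $r\in\R$, $\alpha>0$, and the symmetric forms $P$ on $TM_x$ and $Q$ on $TM_y$ satisfy
$$
-\Big(\frac1{\varepsilon_\alpha}+\|A_\alpha\|\Big)I\le\begin{pmatrix}P&0\\0&-Q\end{pmatrix}\le A_\alpha+\varepsilon_\alpha A_\alpha^2,\qquad\varepsilon_\alpha=\frac1{2(1+\|A_\alpha\|)}.
$$
\end{enumerate}
Let $u$ be upper semicontinuous and $v$ lower semicontinuous on $\overline\Omega$. If $u$ is a subsolution and $v$ a supersolution of $F=0$ in $\Omega$, and $u\le v$ on $\partial\Omega$, then $u\le v$ on $\overline\Omega$. Consequently, a viscosity solution is determined by its boundary values.
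\end{thm}

We may assume that $\omega(0)=0$. Indeed, for $x=y$ we have $A_\alpha[(a,b)]=\alpha|a-b|^2$, so the matrix inequality forces $P\le Q$, and the left side in (2) is nonpositive.

\begin{proof}
The set $\overline\Omega$ is compact. Suppose that $m=\max_{\overline\Omega}(u-v)>0$. Let $m_\alpha$ be the maximum of $u(x)-v(y)-\varphi_\alpha(x,y)$ over $\overline\Omega\times\overline\Omega$, attained at $(x_\alpha,y_\alpha)$. Since $m_\alpha$ is nonincreasing in $\alpha$ and $m_\alpha\ge m$, it converges as $\alpha\to\infty$, and
\begin{equation}\label{small}
\frac\alpha4\,d(x_\alpha,y_\alpha)^2\le m_{\alpha/2}-m_\alpha\to0.
\end{equation}
Along a sequence $\alpha\to\infty$, both $x_\alpha$ and $y_\alpha$ tend to a point $x_0$. By semicontinuity $u(x_0)-v(x_0)\ge m$, so $x_0\in\Omega$. Thus for large $\alpha$ in this sequence, the points $x=x_\alpha$ and $y=y_\alpha$ are close and belong to $\Omega$.

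Take $\zeta$ as in \eqref{grad}, put $\eta=L_{xy}\zeta$, and define $f_1,f_2$ as in Lemma \ref{chart}. Let $A$ be any symmetric form with $A\ge A_\alpha$, and let $\varepsilon>0$. The maximality of $(x,y)$ and Taylor's formula for $(a,b)\mapsto\varphi_\alpha(\exp_xa,\exp_yb)$ give
$$
f_1(a)+f_2(b)\le\tfrac12A[(a,b)]+o(|a|^2+|b|^2).
$$
Theorem \ref{sums} provides $P=B_1\in\cS(f_1)$ and $-Q=B_2\in\cS(f_2)$ satisfying \eqref{matrix}. Put $r=v(y)$, so that $u(x)-r\ge m$. By (1) and Lemma \ref{chart},
\begin{equation}\label{key}
\gamma m\le F(x,u(x),\zeta,P)-F(x,r,\zeta,P)\le F(y,r,L_{xy}\zeta,Q)-F(x,r,\zeta,P).
\end{equation}
Now choose $A=A_\alpha$ and $\varepsilon=\varepsilon_\alpha$. By (2), the right side is at most $\omega(\alpha d(x,y)^2+d(x,y))$, which tends to $0$ by \eqref{small}. This is a contradiction.
\end{proof}

A different choice of $A$ in the last step gives the two geometric forms of the theorem, \cite[Corollaries 4.8 and 4.10]{AFS}.

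\begin{cor}\label{geom}
Theorem \ref{main} remains true if (2) is replaced by either of the following conditions, in which $x,y\in\Omega$ are close and $r,\zeta,P,Q$ are arbitrary.
\begin{enumerate}
\item[$(2\sharp)$] $M$ has nonnegative sectional curvature, and for some $\omega$ with $\omega(0+)=0$,
$$
F(y,r,L_{xy}\zeta,L_{xy}P)-F(x,r,\zeta,P)\le\omega(d(x,y)).
$$
\item[$(2\flat)$] For each $t>0$ there is $\delta>0$ such that $d(x,y)\le\delta$ and $P-L_{yx}Q\le\delta I$ imply
$$
F(y,r,L_{xy}\zeta,Q)-F(x,r,\zeta,P)\le t.
$$
\end{enumerate}
\end{cor}

\begin{proof}
Condition (2) was not used in deriving \eqref{key}. Let $-K_0\le0$ be a lower bound for the sectional curvature near $x_0$, with $K_0=0$ in case $(2\sharp)$. Put $\kappa=\frac12K_0\,\alpha\,d(x,y)^2$, which tends to $0$ by \eqref{small}. By Proposition \ref{hess}, for large $\alpha$ we may take $\varepsilon=1$ and
$$
A[(a,b)]=\alpha|L_{xy}a-b|^2+\kappa\big(|a|^2+|b|^2\big).
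$$
This operator multiplies every vector $(a,L_{xy}a)$ by $\kappa$. Evaluating \eqref{matrix} on these vectors, we obtain
$$
P-L_{yx}Q\le2(\kappa+\kappa^2)I.
$$
In case $(2\flat)$, this contradicts \eqref{key} for large $\alpha$. In case $(2\sharp)$ it says that $L_{xy}P\le Q$. Since $F$ is proper, the right side of \eqref{key} is then at most $\omega(d(x,y))$, and at most $0$ if $x=y$. This is again a contradiction.
\end{proof}

\begin{rem}
In \cite{AFS} these results go through Propositions 4.5 and 4.9. There the eigenvalues of the restriction of $A_\alpha+\varepsilon_\alpha A_\alpha^2$ to the subspace $\{(a,L_{xy}a)\}$ are read off from those of the restriction of $A_\alpha$. That step presupposes that the subspace is invariant under $A_\alpha$. Passing to an explicit majorant, as is also done in \cite{PZ}, avoids the question.
\end{rem}

\section{Comparison on the whole manifold}

The last result contains \cite[Theorem 5.1]{AFS} and its corollaries. It needs neither a positive injectivity radius nor uniform continuity of $u$ and $v$.

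\begin{cor}
Let $F$ satisfy the hypotheses of Theorem \ref{main}, or those of Corollary \ref{geom}, on every bounded open subset of $M$. Let $u$ be a subsolution and $v$ a supersolution on $M$. If $M$ is not compact, assume that $\limsup_{x\to\infty}(u(x)-v(x))\le0$. Then $u\le v$ on $M$.
\end{cor}

\begin{proof}
Let $t>0$. Since $F$ is proper, $u-t$ is a subsolution. Choose a bounded open set $\Omega$ outside which $u-t\le v$; if $M$ is compact, take $\Omega=M$. Comparison on $\Omega$ gives $u-t\le v$ everywhere, and we let $t\to0$.
\end{proof}

\end{document}
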